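\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\begin{document}

\title{\bf Regularity of Heads and\\ Kirillov--Reshetikhin Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
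\maketitle

\begin{abstract}
We prove that the head of a regular crystal over a quantized affine algebra of rank greater than $2$ is always regular. Hence the tensor product of a highest weight crystal $B(\lam)$ with any finite regular crystal is a disjoint union of crystals $D\otimes B(\mu)$ with $D$ finite. For Kirillov--Reshetikhin crystals, perfect or not, we obtain $B(\lam)\otimes B^{r,s}\cong B^{r,s-c_rk}\otimes B(\lam')$, where $k$ is the level of $\lam$ and $c_rk\le s$. The last node of $A_{2n}^{(2)}$ is excluded here, and in exceptional types $B^{r,s}$ is assumed to exist and to be connected. Perfectness and coherence follow as corollaries.
\end{abstract}

\section{Introduction}

In \cite{KK}, Kang and Kashiwara extended an isomorphism of $\widehat{\mathfrak{sl}}_2$-crystals, found by Nakayashiki \cite{Nak} in the study of vertex models, to affine algebras $\Gg$ of rank greater than $2$. For a dominant weight $\lam$ of level $k<l$ they proved
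\begin{equation}\label{eq:KK}
B(\lam)\otimes B_l\cong B_{l-k}\otimes B(\lam').
\end{equation}
Here $\{B_l\}$ has to be a coherent family of perfect crystals in the sense of \cite{KKM}, subject to a further condition on its minimal vectors. Their examples are the one-row crystals of nonexceptional types. The proof rests on the notion of the \emph{head} of a crystal, called the \emph{core} in the published version. A crystal with regular head is a disjoint union of crystals $D\otimes B(\mu)$ with $D$ finite, and the coherent family is used to verify regularity.

The purpose of this paper is to show that no verification is needed. We prove that \emph{if $\operatorname{rank}\Gg>2$, every regular crystal with head has a regular head} (Theorem \ref{thm:reg}). In particular, for every finite regular crystal $B$ and every dominant $\lam$,
\begin{equation}\label{eq:gen}
B(\lam)\otimes B\cong\bigsqcup_a D_a\otimes B(\mu_a)
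\end{equation}
with finite regular crystals $D_a$ (Theorem \ref{thm:gen}). The crystal $B$ need not be perfect, belong to a family, or come from a module. The condition on the rank cannot be dropped (Example \ref{ex}).

We then determine the right-hand side for Kirillov--Reshetikhin crystals. Put $c_r=\max(1,2/(\alpha_r,\alpha_r))$. For $c_rk\le s$ we prove
\begin{equation}\label{eq:KR}
B(\lam)\otimes B^{r,s}\cong B^{r,s-c_rk}\otimes B(\lam'),
\end{equation}
where $\lam'$ is the dominant weight conjugate to $\lam+c_rk\varpi_r$. For $c_rk>s$, the left-hand side is a disjoint union of highest weight crystals (see Theorem \ref{thm:KR} for the precise statement). The proof uses no combinatorial model. It applies to any connected finite regular crystal satisfying two conditions on its weights, and we show that these conditions determine the crystal.

It follows that $B^{r,c_rl}$ is perfect, as conjectured in \cite{HKOTY,HKOTT}, and that $\{B^{r,c_rl}\}_{l\ge1}$ is a coherent family. Perfectness was previously proved type by type: in \cite{FOS2} for nonexceptional types, and for certain nodes of exceptional types, as in \cite{Hir}. See \cite{JS,O2} for the present state of the subject. For other work related to \eqref{eq:KK}, see \cite{HKMW} on $\widehat{\mathfrak{sl}}_2$ and \cite{OSS} on tensor products of perfect crystals.

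Two things are left open. First, we do not construct Kirillov--Reshetikhin crystals. In nonexceptional types they exist \cite{OS} and are connected \cite{O1}, so that \eqref{eq:KR} is unconditional. In exceptional types it holds whenever $B^{r,s}$ exists (see, e.g., \cite{NS}) and is connected. Second, our proof of \eqref{eq:KR} excludes the node $r=n$ of $A_{2n}^{(2)}$. There we obtain an isomorphism of the same shape (Corollary \ref{cor:perf}), but we do not identify its finite factor.

The proof follows the operators $\te_i^{\max}$ along galleries of alcoves and records the values of $\vp_i$. In finite type these values are Lusztig data \cite{BZ,MG}, and the convex function which we attach to them is modelled on Mirkovi\'c--Vilonen polytopes \cite{Kam}. We let a crystal act on such data in the way a carrier acts in a box--ball system \cite{TM}. The two main points are that periodic data are constant (Proposition \ref{prop:const}), and that finitely supported data can be moved onto the walls of simple roots (Lemma \ref{lem:sep}). Theorem \ref{thm:reg} may be regarded as a crystal analogue of the result of Benkart--Terwilliger \cite{BT} and Bowman \cite{Bow} that finite-dimensional irreducible modules over the Borel subalgebra extend, up to a twist, to the quantized affine algebra. We do not use that result.

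\section{Quantized Affine Algebras and Crystals}

We follow the notation of \cite{KK}, including the tensor product rule. Thus $I$ is the index set of $\Gg$, $W$ is the Weyl group, and the invariant form is normalized by $(\delta,\lam)=\lan c,\lam\ran$. Except in Example \ref{ex}, we assume $\operatorname{rank}\Gg=|I|>2$. We choose $0\in I$ as in \cite{Kac} and put $I_0=I\setminus\{0\}$. We write $\lam_i=\lan h_i,\lam\ran$ and $n_+=\max(n,0)$.

Crystals have weights in $P_\cl$. A crystal is \emph{regular} if its restriction to each $J\subsetneq I$ is the crystal of an integrable module. For dominant $\lam$, the crystals $B(\lam)$ and $B(-\lam)$ have highest weight vector $u_\lam$ and lowest weight vector $u_{-\lam}$ respectively, and their weights lift to $P$.

Let $E(b)$ be the smallest set containing $b$ and stable under the $\te_i$. A regular crystal $B$ \emph{has a head} if every $E(b)$ is finite. The minimal sets among the $E(b)$ are the \emph{components of the head}. The head is \emph{regular} if each component $H$ becomes a regular crystal when we keep $\te_i$ and $\eps_i$, set $\tf_i$ equal to $0$ where it leaves $H$, and redefine $\vp_i$ and $\wt$ accordingly.

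\begin{theorem}[{\cite[Theorem 4.7]{KK}}]\label{thm:KK}
A regular crystal with regular head is isomorphic to $\bigsqcup_D D\otimes B(\lam_D)$, where $D$ runs over the components of the head and $\lam_D$ is dominant. The component $D$ corresponds to $D\otimes u_{\lam_D}$.
\end{theorem}

\begin{lemma}\label{lem:avg}
Let $H$ be a finite $\te$-stable subset of a regular crystal, with weights of level $0$. Then $H$ is $\tf$-stable.
\end{lemma}

\begin{proof}
Put $\nu=\sum_{b\in H}\wt b$. The set $H$ meets each $i$-string in an upper segment. Hence $\nu_i\ge0$, with equality only if $H$ is a union of $i$-strings. Since $\nu$ has level $0$, all $\nu_i$ vanish.
\end{proof}

A finite regular crystal has level $0$. So if it is connected, it equals $E(b)$ for each of its elements $b$.

We next recall the geometry of $W$ (see \cite[Chapter 6]{Kac}). The real roots are affine functions on $V=\{v\in\mathfrak t_{\mathbb R}\mid\lan v,\delta\ran=1\}/\mathbb Rc$. We take the common zero of the $\alpha_j$ $(j\in I_0)$ as origin. Then $W$ is the affine Weyl group of a reduced irreducible root system $R$ of rank $|I|-1\ge2$. Its simple roots $\gamma_j$ $(j\in I_0)$ are positive multiples of the $\alpha_j$. The walls are the hyperplanes $\gamma=m$ with $\gamma\in R^+$ and $m\in\Z$. We call such a hyperplane a \emph{$\gamma$-wall}, and call it \emph{simple} if $\gamma$ is simple. The side $\gamma>m$ is \emph{above} the wall.

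Let $A_0$ be the fundamental alcove. If $A=uA_0$ is below and $A'=us_iA_0$ is above their common wall, we call $A\to A'$ a \emph{step} of type $i$. Its \emph{root} is $\beta=-u\alpha_i$. This root is positive above the wall, and its image in $P_\cl$ is a nonzero element of the cone $\sum_{j\in I_0}\Q_{\ge0}\alpha_j$.

By a \emph{gallery} we always mean a sequence of steps in this sense. We write $A\le A'$ if there is a gallery from $A$ to $A'$, that is, if no wall has $A$ above it and $A'$ below it. The words of the galleries from $uA_0$ to $u'A_0$ are then exactly the reduced words of $u^{-1}u'$. A gallery is \emph{$L$-long} if it crosses at least $L$ of the $\gamma_j$-walls for every $j\in I_0$.

For each $j\in I_0$ we fix a translation $\tau_j\in W$ which preserves $\gamma_j$ and increases the other simple roots. The reflections in the $\gamma_j$-walls generate an infinite dihedral group $W_j$, and the groups $W_j$ together generate $W$. The reduced words of an element of infinite order contain every letter of $I$.

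\section{Crystals and Galleries}

Let $b$ be an element of a regular crystal and $n\in\Z_{\ge0}$. Set
\begin{equation}\label{eq:rule}
b'=\pi_{i,n}b:=\te_i^{(\eps_i(b)-n)_+}b,\qquad n'=\vp_i(b)+(n-\eps_i(b))_+ .
\end{equation}
We say that, at the letter $i$, the \emph{input} $n$ \emph{drives} the \emph{state} $b$ to $b'$ with \emph{output} $n'$. The rule can be run backwards. Each pair $(b',n')$ comes from exactly one pair $(b,n)$, namely
\begin{equation}\label{eq:back}
b=\tf_i^{(\vp_i(b')-n')_+}b',\qquad n=\eps_i(b')+(n'-\vp_i(b'))_+ .
\end{equation}
A sequence of inputs drives $b$ along a word $\bi=(i_1,\dots,i_\ell)$, or along a gallery. The input $\eps_i(b)$ leaves $b$ unchanged, and the input $\eps_i(b)-1$ applies $\te_i$. So $b$ can be driven to any element of $E(b)$ along any sufficiently long gallery.

Put $\pi_i=\pi_{i,0}=\te_i^{\max}$. With input zero the final state is $\pi_\bi b=\pi_{i_\ell}\cdots\pi_{i_1}b$, and we call the sequence of outputs the \emph{data} of $b$ along $\bi$. For a dominant weight $\mu$ we say that the data \emph{are $\mu$} if they equal $(\mu_{i_1},\dots,\mu_{i_\ell})$. For example, $u_\mu$ has data $\mu$ along every word. The tensor product rule now reads as follows.
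\begin{equation}\label{eq:tensor}
\parbox{0.85\textwidth}{If the data of $x$, used as input, drive $b$ to $b'$, then $\pi_\bi(x\otimes b)=\pi_\bi x\otimes b'$, and the output is the data of $x\otimes b$.}
\end{equation}

For an alcove $A=uA_0$ and a weight $\nu$ we write $A\nu=u\nu$. We call $\wt_A(b)=A\wt(b)$ the \emph{weight of $b$ at $A$}. If \eqref{eq:rule} is applied at a step $A\to A'$ of type $i$ with root $\beta$, then
\begin{equation}\label{eq:wt}
\wt_{A'}(b')=\wt_A(b)+(n'-n)\beta,\qquad \eps_i(b)-\vp_i(b)=\lan\beta^\vee,\wt_A(b)\ran .
\end{equation}

The next lemma is familiar from the theory of Lusztig data. We prove it in the form we need.

\begin{lemma}\label{lem:data}
Let $\bi$ and $\bj$ be reduced words of $w\in W$, of length $\ell$.

{\rm(a)} Every element of $\Z_{\ge0}^\ell$ is the data along $\bi$ of an element of some regular crystal.

{\rm(b)} We have $\pi_\bi=\pi_\bj$; we denote this operator by $\pi_w$. If $(n_a)$ are the data of $b$ along $\bi$, then the element $\sum_a n_a s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$ of the root lattice does not change when $\bi$ is replaced by $\bj$.

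{\rm(c)} If two elements of regular crystals have the same data along $\bi$, then they have the same data along $\bj$.
\end{lemma}

\begin{proof}
(a) We well-order $\Z_{\ge0}^\ell$ by comparing the last differing entries, and use induction. The element $u_0$ has data zero. Let $n'\ne0$, and let $n'_a$ be its last nonzero entry. Put $\Lambda=\sum_i\Lambda_i$ and run \eqref{eq:back} from the final state $u_\Lambda$ with output $n'$. This gives states $z_0,\dots,z_\ell=u_\Lambda$ and an input $n$.

For $e\ge a$, the state $z_e$ is the extremal vector of weight $s_{i_{e+1}}\cdots s_{i_\ell}\Lambda$. Since $\bi$ is reduced, $\eps_{i_e}(z_e)=0<\vp_{i_e}(z_e)$. Hence $n_e=0$ for $e>a$, and $n_a<n'_a$. By induction $n$ is the data of some $x$, and then $x\otimes z_0$ has data $n'$.

(b), (c) It suffices to treat one braid move. So let $w$ be the longest element for a two-element set $J\subset I$, and let $b$ lie in a $J$-component $B_J(\nu)$. Then $\pi_\bi b=u_\nu=\pi_\bj b$ by \cite[Proposition 3.2.3]{Kas}. The sum in (b) lies in $\bigoplus_{j\in J}\Z\alpha_j$, which embeds in $P_\cl$, and its image there is $\wt(b)-w\wt(\pi_wb)$. This proves (b).

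Suppose that $b'\in B_J(\nu')$ has the same data as $b$ along $\bi$. The lowest weight vectors $u_{w\nu}$ and $u_{w\nu'}$ have data zero. By \eqref{eq:tensor}, $u_{w\nu'}\otimes b$ and $u_{w\nu}\otimes b'$ have the same data as $b$ and $b'$ respectively, along both words, and $\pi_w$ sends them to $u_{\nu'}\otimes u_\nu$ and $u_\nu\otimes u_{\nu'}$. So both lie in copies of $B_J(\nu+\nu')$, and by \eqref{eq:back} they are the same element of this crystal. This proves (c).
\end{proof}

\begin{lemma}\label{lem:mirror}
Let $w\in W$ have infinite order and satisfy $w\alpha_i=\alpha_i$. Let $\bi$ be a reduced word of $w$, and suppose that $\pi_wb=b$.

{\rm(a)} Every $b'=\te_i^ab\ne0$ satisfies $\pi_wb'=b'$ and has the same data along $\bi$ as $b$.

{\rm(b)} If these data are $\mu$, then $\vp_i(b)\ge\mu_i$.
\end{lemma}

\begin{proof}
(a) Both $(i,\bi)$ and $(\bi,i)$ are reduced words of $ws_i$. For $n\ge0$, choose $x$ with data $(n,0,\dots,0)$ along $(i,\bi)$. By Lemma \ref{lem:data}(b), its data along $(\bi,i)$ are $(0,\dots,0,n)$. Computing $\pi_{ws_i}(x\otimes b)$ in two ways gives $\pi_w\pi_{i,n}b=\pi_{i,n}\pi_wb$. Hence $\pi_wb'=b'$.

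Now take $n=\eps_i(b)$, and let $\mathbf n$ be the data of $b$ along $\bi$. Along $(\bi,i)$, both $b$ and $x\otimes b$ have data $(\mathbf n,\vp_i(b))$. Along $(i,\bi)$, the data of $x\otimes b$ are $(\vp_i(b),\mathbf n)$. By Lemma \ref{lem:data}(c) the same is true of $b$, so $\pi_ib$ has data $\mathbf n$ along $\bi$. The same argument applies to $b'$, and $\pi_ib'=\pi_ib$.

(b) Let $y$ be the second factor of $\pi_{ws_i}(b\otimes u_{-\mu})$. The input $\mu$ does not move $u_{-\mu}$. So the word $(\bi,i)$ shows that $\wt(y)\in-\mu+\Z\alpha_i$ in $P$. Consequently, along $(i,\bi)$ too, only $\te_i$ is ever applied to the second factor.

Suppose that $\vp_i(b)<\mu_i$. Then after the first letter of $(i,\bi)$ the second factor is always of the form $\te_i^au_{-\mu}$ with $a>0$, and by (a) its input is $\mu$. At a letter $j$ with $\lan h_j,\alpha_i\ran<0$ it has $\eps_j\ge\mu_j-a\lan h_j,\alpha_i\ran>\mu_j$, so $\te_j$ is applied. This is a contradiction.
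\end{proof}

An input on a gallery is called \emph{$L$-separated} if it vanishes at all steps across non-simple walls, and if any two nonzero entries on non-parallel walls have an $L$-long stretch of zero input between them.

\begin{lemma}\label{lem:sep}
Let an input on a finite gallery $\Gamma$ and an integer $L$ be given. Then there are galleries $\Gamma_1\supset\Gamma$ and $\Gamma_2$ with the same ends, and an element $x$ of a regular crystal, with the following properties. The data of $x$ along $\Gamma_1$ are the given input extended by zero, and the data of $x$ along $\Gamma_2$ are $L$-separated.
\end{lemma}

\begin{proof}
Extend $\Gamma$ to a gallery $(C_a)_{a\in\Z}$ on which all simple roots tend to $\pm\infty$ as $a\to\pm\infty$, and extend the input by zero. By Lemma \ref{lem:data}(a), this input is the data of some $x_a$ from $C_{-a}$ to $C_a$. Any step $F$ lies on a gallery from $C_{-a}$ to $C_a$ for large $a$. Let $n(F)$ be the entry at $F$ of the data of $x_a$. By Lemma \ref{lem:data}(b),(c), it does not depend on the choices made. Whenever $A\le A'$, some element has data $n$ along all galleries from $A$ to $A'$.

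Let $\nu_A=\sum n(F)\beta_F$, summed over a gallery from $C_{-a}$ to $A$ with $a$ large, where $\beta_F$ is the root of $F$. By Lemma \ref{lem:data}(b), this is a well-defined affine function on $V$. Define $M=\nu_A$ on the alcove $A$. Across $F$ the function $M$ changes by $n(F)\max(\beta_F,0)$, so $M$ is continuous and convex.

The linear part of $\nu_A$ increases along galleries. It lies between $0$ and the linear part of $\nu_{C_a}$ for large $a$, and these bounds are attained at the two ends of $\Gamma$. So only finitely many linear parts occur. Two supporting affine functions of $M$ with the same linear part are equal, so there are only finitely many $\nu_A$. Therefore $n$ vanishes outside a finite set $\mathcal W$ of walls.

Choose vectors $\xi,v$ such that all $\gamma_j(\xi)>0$ and the ratios $\gamma(v)/\gamma(\xi)$ $(\gamma\in R^+)$ are distinct. Consider the line $\theta\mapsto Tv+\theta\xi$, displaced slightly so that it avoids the faces of codimension $2$. It defines a gallery. It meets the $\gamma$-walls of $\mathcal W$ at $\theta=-T\gamma(v)/\gamma(\xi)+O(1)$. For large $T$, its crossing point with any wall of $\mathcal W$ is therefore as far as we like from all non-parallel walls of $\mathcal W$.

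Suppose that the line crosses a non-simple wall $\mathcal H$ at a step with $n>0$. In a large ball around the crossing point, $M$ bends only along walls parallel to $\mathcal H$. Hence $n>0$ on all facets of $\mathcal H$ in this ball. The special vertices on $\mathcal H$ form a lattice of full rank in $\mathcal H$, so one of them lies near the centre of the ball. Let $A$ and $A'$ be the lowest and the highest alcove at this vertex, and let $J$ be the set of types of the facets through it. The walls of $A$ through the vertex are simple, so $n$ vanishes on them near the vertex. An element with data $n$ from $A$ to $A'$ thus has $\vp_j=0$ for all $j\in J$. It is a $J$-lowest weight vector, and all these data vanish. But a gallery from $A$ to $A'$ crosses $\mathcal H$, which is a contradiction.

Thus $n$ is $L$-separated along the line. Let $\Gamma_2$ be a part of this gallery which begins below the first alcove of $\Gamma$ and ends above the last one. Extend $\Gamma$ to a gallery $\Gamma_1$ with the same ends. The bounds on the linear parts show that $n=0$ on $\Gamma_1\setminus\Gamma$.
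\end{proof}

\section{Structure of Crystals with Head}

A \emph{flow} in a regular crystal is a family $(b_A)$, indexed by all alcoves, such that $b_{A'}=\pi_ib_A$ for each step $A\to A'$ of type $i$. Its \emph{data} are the numbers $\vp_i(b_A)$ attached to these steps. In this section, $H$ is a nonempty finite $\te$-stable subset of a regular crystal, and $N=|H|!$.

\begin{lemma}\label{lem:flow}
A flow in $H$ is invariant under the $N$-th power of every translation in $W$, and is determined by any one of its members. There is an $L$ such that zero input along an $L$-long gallery ending at $A$ drives any element of $H$ to the member $b_A$ of some flow in $H$.
\end{lemma}

\begin{proof}
Let $\tau\in W$ be a translation which increases all simple roots, and let $\pi$ be the operator $\pi_w$ of a gallery from $A$ to $\tau A$. The same operator leads from $\tau^aA$ to $\tau^{a+1}A$, and $\pi^N$ is idempotent on $H$. So every flow satisfies $b_{\tau^NA}=b_A$. The elements $\tau$ of this kind generate all translations in $W$.

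Every alcove lies above some $\tau^{-aN}A$. Hence each element of $\pi^NH$ is the member $b_A$ of exactly one flow. Finally, if $L$ is large, an $L$-long gallery ending at $A$ begins below $\tau^{-N}A$, and Lemma \ref{lem:data}(b) applies.
\end{proof}

\begin{proposition}\label{prop:const}
Every flow $(b_A)$ in $H$ has data $\mu$ for some dominant weight $\mu$ of the same level as $\wt(b_A)$.
\end{proposition}

\begin{proof}
Regard the data as a function $n$ on facets. Let $\rho$ be the reflection in a wall $\gamma_j=m$, and let $A=uA_0\to\rho A$ be a step of type $i$ across this wall. For $a\ge1$, the element $w=u^{-1}\tau_j^{aN}u$ fixes $\alpha_i$, and $\pi_wb_A=b_A$. By Lemma \ref{lem:mirror}(a), the flow has the same data along a gallery from $A$ to $\tau_j^{aN}A$ and along its mirror image under $\rho$. Every step inside the strip $m-1<\gamma_j<m$ lies on such a gallery, for suitable $A$ and $a$. Letting $m$ vary, we find that $n$ is $W_j$-invariant on the facets which do not lie in $\gamma_j$-walls.

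In particular, on facets in non-simple walls, $n$ is invariant under all translations in $W$. Now let $F$ lie in a $\gamma_j$-wall. Since $R$ is irreducible of rank at least $2$, there is $j'\in I_0$ adjacent to $j$. The facet $s_{j'}F$ lies in a non-simple wall. So for any translation $\tau\in W$,
\[
n(\tau F)=n(s_{j'}\tau F)=n(s_{j'}F)=n(F).
\]
As $W_jF$ consists of translates of $F$, the function $n$ is $W_j$-invariant everywhere. Hence it is $W$-invariant, and it depends only on the type of the facet. This gives $\mu$.

Let $\tau\in W$ be a translation which increases all simple roots. Apply \eqref{eq:wt} to $b_{A_0}$ and to $u_\mu$ along a gallery from $A_0$ to $\tau^NA_0$. We see that $\tau^N$ fixes $\wt(b_{A_0})-\mu$, so this weight has level $0$.
\end{proof}

Fix a dominant weight $\mu$. We call a state $h\in H$ at an alcove $A$ \emph{$j$-steady} if, for some $a\ge1$, zero input along the galleries from $A$ to $\tau_j^aA$ drives $h$ to itself with data $\mu$. By Lemma \ref{lem:data} it is enough to check this on one gallery, and $a$ may be replaced by any multiple. The members of a flow with data $\mu$ are $j$-steady for all $j$.

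\begin{lemma}\label{lem:steady}
Let $h$ be $j$-steady at $A$.

{\rm(a)} Let $A\to A'$ be a step of type $i$ with input $n$, where $n=0$ unless the step crosses a $\gamma_j$-wall. Then $\pi_{i,n}h$ is $j$-steady at $A'$, and the output is at least $\mu_i$. It equals $\mu_i$ if the wall is not a $\gamma_j$-wall.

{\rm(b)} Zero input along an $L$-long gallery, with $L$ as in Lemma \ref{lem:flow}, drives $h$ to a member of a flow with data $\mu$.
\end{lemma}

\begin{proof}
(a) For a $\gamma_j$-wall this is Lemma \ref{lem:mirror}, because the output is at least $\vp_i(h)$. For any other wall we may assume that $A'\le\tau_j^aA$. Then some gallery from $A$ to $\tau_j^aA$ has a word $(i,\bj)$, and $\vp_i(h)=\mu_i$. The word $(\bj,i)$ leads from $A'$ to $\tau_j^aA'$, and it drives $\pi_ih$ to itself with data $\mu$.

(b) The final state belongs to a flow, whose data are some $\mu'$ by Proposition \ref{prop:const}. This state is $j$-steady by (a), so $\mu'=\mu$.
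\end{proof}

\begin{theorem}\label{thm:reg}
Suppose $\operatorname{rank}\Gg>2$. Then every regular crystal $B$ with head has a regular head. Hence $B$ is a disjoint union of crystals $D\otimes B(\mu)$, where $D$ is a connected finite regular crystal and $\mu$ is dominant.
\end{theorem}

\begin{proof}
Let $H$ be a component of the head, and let $(b_A)$ be a flow in $H$, with data $\mu$. We claim that
\begin{equation}\label{eq:claim}
\vp_i(h)\ge\mu_i\qquad\text{for all $h\in H$ and $i\in I$.}
\end{equation}
Since $H=E(b_{A_0})$, there are a gallery $\Gamma$ starting at $A_0$ and an input which drives $b_{A_0}$ to $h$ just before the last step. We may take this last step to be of type $i$ with input $0$, so that its output is $\vp_i(h)$. Take $\Gamma_1,\Gamma_2,x$ as in Lemma \ref{lem:sep}, with $L$ as in Lemma \ref{lem:flow}. Let $C$ be the first alcove of $\Gamma_1$ and $\Gamma_2$.

Drive $b_C$ along $\Gamma_2$ by the data of $x$. By Lemma \ref{lem:steady}(a), a $j$-steady state stays $j$-steady as long as only $\gamma_j$-walls carry input. By Lemma \ref{lem:steady}(b), it becomes steady for every index before a wall of another direction carries input. So at each step of type $i'$ the output is at least $\mu_{i'}=\eps_{i'}(u_{-\mu})$. By \eqref{eq:tensor}, the operator $\pi_w$ of $\Gamma_2$ leaves the last factor of $x\otimes b_C\otimes u_{-\mu}$ unchanged.

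The gallery $\Gamma_1$ has the same operator. An element of $B(-\mu)$ cannot return to $u_{-\mu}$ once some $\te_{i'}$ has been applied. Hence the outputs of $b_C$ are at least $\mu$ along $\Gamma_1$ as well. One of them is $\vp_i(h)$, and this proves \eqref{eq:claim}.

By \eqref{eq:claim}, $H\otimes u_{-\mu}$ is a finite $\te$-stable subset of the regular crystal $B\otimes B(-\mu)$, and it carries the same $\te_i$ and $\eps_i$ as $H$. It has level $0$ by Proposition \ref{prop:const}. By Lemma \ref{lem:avg} it is a connected component, and hence a regular crystal. So the head is regular. The last assertion follows from Theorem \ref{thm:KK}.
\end{proof}

\section{Highest Weight Crystals and Finite Crystals}

Let $\lam$ be a dominant integral weight of level $k>0$.

\begin{theorem}\label{thm:gen}
For any finite regular crystal $B$, the crystal $B(\lam)\otimes B$ is a finite disjoint union of crystals $D\otimes B(\mu)$, where $D$ is a connected finite regular crystal and $\mu$ is dominant of level $k$.
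\end{theorem}

\begin{proof}
The set $E(b_1\otimes b_2)$ is contained in the finite set $E(b_1)\otimes B$, and it meets the $\te$-stable set $u_\lam\otimes B$. So there is a head, and it lies in $u_\lam\otimes B$. Now apply Theorem \ref{thm:reg}.
\end{proof}

Put $\eps(b)=\sum_i\eps_i(b)\Lambda_i$ and $\vp(b)=\sum_i\vp_i(b)\Lambda_i$. We say that a finite crystal has \emph{property $(\mathrm P_l)$} if $\lan c,\eps(b)\ran\ge l$ for all $b$, and $\eps$ and $\vp$ map the elements with equality bijectively onto the dominant weights of level $l$.

\begin{corollary}\label{cor:perf}
If $B$ is a perfect crystal of level $l>k$, then $B(\lam)\otimes B\cong B'\otimes B(\mu)$ for a dominant weight $\mu$ and a connected finite regular crystal $B'$ with property $(\mathrm P_{l-k})$.
\end{corollary}

\begin{proof}
For dominant $\xi$ of level $l-k$, let $b_\xi\in B$ be the element with $\eps(b_\xi)=\lam+\xi$. By \cite{KMN}, $B(\lam+\xi)\otimes B$ is a highest weight crystal. As in the proof of \cite[Theorem 5.4]{KK}, it follows that $u_\lam\otimes b_\xi\in E(u_\lam\otimes b)$ for all $b\in B$. So the head has one component $B'\otimes u_\mu$, and this contains every $u_\lam\otimes b_\xi$. Since $\eps(b)\le\lam+\eps(u_\lam\otimes b)$, we have $\lan c,\eps\ran\ge l-k$ on $B'$, with equality exactly at these elements. Their values of $\eps$ are the $\xi$, and their values $\vp(b_\xi)-\mu$ of $\vp$ are distinct.
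\end{proof}

We now turn to Kirillov--Reshetikhin crystals. Fix $r\in I_0$ with $(\Gg,r)\ne(A_{2n}^{(2)},n)$, and put $\varpi_r=\Lambda_r-\lan c,\Lambda_r\ran\Lambda_0$. The root $\beta_m$ of the wall $\gamma_r=m$ has image $\alpha_r$ in $P_\cl$, and
\begin{equation}\label{eq:cr}
\beta_m^\vee=h_r-mc_rc,\qquad c_r=\max(1,2/(\alpha_r,\alpha_r)).
\end{equation}
Let $t$ be the translation of $V$ which increases $\gamma_r$ by $1$ and preserves the other $\gamma_j$. It belongs to the extended affine Weyl group, and it acts on $P_\cl$ by $t\nu=\nu+c_r\lan c,\nu\ran\varpi_r$. Let $\lam'$ be the dominant weight in the orbit $W(t\lam)$. The map $\lam\mapsto\lam'$ is induced by a diagram automorphism, and $t(A\lam)=(tA)\lam'$ for every alcove $A$.

\begin{definition}
A connected finite regular crystal $K$ is \emph{of type $(r,s)$}, where $s\ge0$, if it satisfies the following conditions.

(K1) All weights of $K$ lie in $s\varpi_r-\sum_{j\in I_0}\Q_{\ge0}\alpha_j$.

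(K2) The elements with weight in $s\varpi_r+\Q\alpha_r$ form a single $r$-string, with $s+1$ elements.
\end{definition}

A crystal of type $(r,0)$ is a point. In nonexceptional types, $B^{r,s}$ is of type $(r,s)$: it is connected \cite{O1}, and (K1), (K2) are read off from its classical decomposition \cite{FOS1}. In any type, the Kirillov--Reshetikhin module satisfies (K1). Its weight spaces on the line $s\varpi_r+\Q\alpha_r$ form the $(s+1)$-dimensional evaluation module of the subalgebra $U_q(\widehat{\mathfrak{sl}}_2)$ at the node $r$ (see \cite{CP}, and \cite{Her} for twisted types). So $B^{r,s}$ is of type $(r,s)$ whenever it exists and is connected.

Let $K$ be of type $(r,s)$. Weight multiplicities in $K$ are $W$-invariant, so there is a unique $p^0_A\in K$ with $\wt_A(p^0_A)=s\varpi_r$. Say that a state $p$ at $A$ is \emph{on the $j$-edge} if $\wt_A(p)=s\varpi_r-y\alpha_j$ for some $y$. Put $\kappa_j=s$ if $j=r$, and $\kappa_j=0$ otherwise. By (K1) and (K2), $y$ is an integer with $0\le y\le\kappa_j$, and $y$ determines $p$.

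Consider a step of type $i$ starting at $A$. If it does not cross a $\gamma_j$-wall, then $\vp_i(p)=0$ by (K1), and zero input keeps $p$ on the $j$-edge. If it crosses a $\gamma_j$-wall, then $\vp_i(p)=y$ and $\eps_i(p)=\kappa_j-y$. In this case an input $n$ gives an output $n'$ and a new state on the $j$-edge, with parameter $y'$, where
\begin{equation}\label{eq:edge}
n'=y+(n-\kappa_j+y)_+,\qquad y'=y+n-n'=\min(n,\kappa_j-y).
\end{equation}
In particular, $(p^0_A)$ is a flow with data zero.

\begin{proposition}\label{prop:unique}
{\rm(a)} The flow $(p^0_A)$ is the only flow in $K$.

{\rm(b)} Any two crystals of type $(r,s)$ are isomorphic.
\end{proposition}

\begin{proof}
Drive $p^0_C$ by a $1$-separated input. By \eqref{eq:edge}, the state is always on some edge, and it returns to the flow $p^0$ on every $1$-long stretch of zero input. The output depends only on $(r,s)$ and the input. By Lemmas \ref{lem:sep} and \ref{lem:data}, two consequences hold for an \emph{arbitrary} finite input starting from $p^0_{A_0}$. The state returns to $p^0$ after a sufficiently long stretch of zero input, and the output depends only on $(r,s)$ and the input.

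(a) Any flow is periodic, so some input drives $p^0_{A_0}$ to one of its members. Continuing with zero input, we see that this flow shares a member with $p^0$.

(b) Let $\hat K$ be another crystal of type $(r,s)$, and drive $p^0_{A_0}$ and $\hat p^0_{A_0}$ by the same input. The two states always have the same weight, by \eqref{eq:wt}. They have the same $\vp_i$, since this is the output at the next step of type $i$ if we use large inputs before it and input $0$ there. So they have the same $\eps_i$. By induction on the length, any monomial in the $\te_i$ therefore either kills both initial elements, or sends them to elements $p,\hat p$ with the same $\eps$ and the same weight.

The set of these pairs $(p,\hat p)$ projects onto both crystals. Suppose that it contains $(p,\hat p_1)$ and $(p,\hat p_2)$. A monomial sending $p$ to $p^0_{A_0}$ sends both $\hat p_1$ and $\hat p_2$ to the unique element of weight $s\varpi_r$. So $\hat p_1=\hat p_2$. By symmetry, the set is the graph of an isomorphism.
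\end{proof}

\begin{theorem}\label{thm:KR}
Suppose $\operatorname{rank}\Gg>2$ and $(\Gg,r)\ne(A_{2n}^{(2)},n)$. Let $K$ be a crystal of type $(r,s)$, and let $\lam$ be dominant of level $k>0$.

{\rm(a)} If $c_rk\le s$, then $B(\lam)\otimes K\cong K'\otimes B(\lam')$, where $K'$ is of type $(r,s-c_rk)$.

{\rm(b)} If $c_rk>s$, then $B(\lam)\otimes K$ is a disjoint union of highest weight crystals.
\end{theorem}

By Proposition \ref{prop:unique}(b), part (a) gives \eqref{eq:KR}.

\begin{proof}
Fix a component $D\otimes B(\mu)$ of $B(\lam)\otimes K$, as in Theorem \ref{thm:gen}, and a flow $(d_A)$ in $D$. Its data are zero by Proposition \ref{prop:const}, so $\omega=\wt_A(d_A)$ does not depend on $A$.

Consider the extremal vector of $B(\mu)$ whose weight at $A$ is $Y\mu$, where $Y$ is an alcove. We use \eqref{eq:wt} at a step of type $i$ starting at $A$. If the wall is below $Y$, the vector has $\vp_i=0$, and its weight stays $Y\mu$. If the wall is above $Y$, it has $\eps_i=0$, and its weight is reflected in the wall. So there is a flow $(z^Y_A)$ in $B(\mu)$ which consists of these vectors for $A\le Y$. Write
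\[
d_A\otimes z_A^Y=b_A^Y\otimes p_A^Y\in B(\lam)\otimes K.
\]
By \eqref{eq:tensor}, $b^Y$ is a flow. Its data drive $p^Y$, and the output is the data of $z^Y$.

\medskip\noindent
{\it Step 1: the far ends of the strips.}
Fix $j\in I_0$ and put $\Sigma_m=\{m<\gamma_j<m+1\}$. We say that something holds \emph{deep} in $\Sigma_m$ if it holds wherever the other simple roots are sufficiently negative. Put $Y_m=Y$ if $\Sigma_m$ contains $Y$ or lies below it. Otherwise let $Y_m$ be the mirror image of $Y_{m-1}$ in the wall $\gamma_j=m$. Deep in $\Sigma_m$, the flow $z^Y$ has weight $Y_m\mu$ and data zero.

By \eqref{eq:wt}, at a deep step inside $\Sigma_m$ with input $n$ and root $\beta$, the weight of $p^Y$ decreases by $n\beta$. The root $\beta$ increases in the direction of $\tau_j$, and $K$ is finite. Hence, after going deeper, the data of $b^Y$ vanish inside $\Sigma_m$.

There $p^Y_A$ is the end of a backward infinite orbit in a finite set, with input and output zero. So it is $j$-steady for the weight $0$. By Lemma \ref{lem:steady} and Proposition \ref{prop:unique}(a), zero input drives it into the flow $p^0$, with output zero off the $\gamma_j$-walls. Hence it is on the $j$-edge. Its weight is $s\varpi_r-y_m\alpha_j$ for some $y_m$.

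In the same way, the data of $b^Y$ vanish where \emph{all} simple roots are sufficiently negative. In that region
\begin{equation}\label{eq:past}
p^Y_A=p^0_A,\qquad \wt_A(b_A^Y)=\omega+Y\mu-s\varpi_r .
\end{equation}

All three weights are constant deep in each strip. So by \eqref{eq:wt}, the numbers
\[
n_m=\vp_i(b_A^Y),\qquad e_m=\eps_i(b^Y_A),\qquad n'_m=\vp_i(z^Y_A)
\]
are the same for all deep steps $A\to A'$ across the wall $\gamma_j=m$, where $i$ denotes the type of the step. Formula \eqref{eq:edge} holds with $(n,n',y,y')=(n_m,n'_m,y_{m-1},y_m)$. We write $\beta_m$ for the root of this wall.

We have $n'_m=0$ for the walls below $Y$. For the walls above $Y$ we have $n'_m=-\lan\beta_m^\vee,Y_{m-1}\mu\ran$. Since $k>0$, infinitely many $n'_m$ are positive. If $j=r$, then \eqref{eq:cr} gives
\begin{equation}\label{eq:sum}
n'_m+n'_{m+1}\le c_rk,\quad\text{with equality if the wall $\gamma_r=m$ is above $Y$.}
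\end{equation}

We also claim that
\begin{equation}\label{eq:norm}
e_mn_m=0\quad\text{for all but finitely many $m$.}
\end{equation}
To see this, lift the weights of $B(\lam)$ to $P$. As in \cite[Proposition 4.4]{KK}, $\pi_i$ increases $(\wt b,\wt b)$ by $(\alpha_i,\alpha_i)\eps_i(b)\vp_i(b)$. This square length is at most $(\lam,\lam)$ by \cite[Proposition 11.4]{Kac}, and for the flow $b^Y$ it is constant in the region of \eqref{eq:past}. A gallery starting in that region can cross any finite set of $\gamma_j$-walls at deep steps. This proves \eqref{eq:norm}.

\medskip\noindent
{\it Step 2: proof of {\rm(b)}.}
Suppose $c_rk>s$. Then $n_m>\kappa_j-y_{m-1}$ for infinitely many $m$. For $j\ne r$ this holds because $n_m=n'_m$. For $j=r$, if it failed at two consecutive walls above $Y$, then \eqref{eq:edge} would give $n'_m+n'_{m+1}=y_{m-1}+y_m\le s$, contrary to \eqref{eq:sum}.

For such $m$ we have $n_m>0$, the wall is above $Y$, and
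\[
e_m=\eps_i(b_A^Y\otimes p_A^Y)=\eps_i(d_A\otimes z^Y_A)=\eps_i(d_A)=\lan\beta_m^\vee,\omega\ran .
\]
By \eqref{eq:norm}, $\lan h_j,\omega\ran=0$. This holds for all $j\in I_0$, so $\omega=0$. Thus the flow $(d_A)$ is constant and is killed by all $\te_i$, and $D$ is a point.

\medskip
From now on we assume $s'=s-c_rk\ge0$, and we put $X=t^{-1}Y$.

\medskip\noindent
{\it Step 3: $\omega=s'\varpi_r$, and $e_m=0$ for every simple wall above $X$.}
For $j=r$, formula \eqref{eq:edge} gives $y_{m-1}=\min(n'_m,s-y_m)$. In particular $y_m\le n'_{m+1}$, so $s-y_m\ge n'_m$ by \eqref{eq:sum}. Hence $y_{m-1}=n'_m$ for all $m$, and
\begin{equation}\label{eq:shift}
n_m=n'_{m+1}\quad(j=r),\qquad n_m=n'_m\quad(j\ne r).
\end{equation}

Let $\mu^\circ$ be the dominant weight with $(\mu^\circ)'=\mu$, so that $X\mu^\circ=t^{-1}(Y\mu)$. Let $z^\circ$ be the flow in $B(\mu^\circ)$ attached to $X$. By \eqref{eq:shift}, the flows $b^Y$ and $z^\circ$ have the same data at the deep steps across all simple walls. By \eqref{eq:past} and \eqref{eq:wt}, their weights deep in each strip differ by the constant $\omega-s'\varpi_r$. For the walls above $X$ we have $\eps_i(z^\circ_A)=0$, and so $e_m=\lan\beta_m^\vee,\omega-s'\varpi_r\ran$. Infinitely many $n_m$ are positive. So \eqref{eq:norm} gives $\lan h_j,\omega-s'\varpi_r\ran=0$ for every $j\in I_0$, and both assertions follow.

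\medskip\noindent
{\it Step 4: $b^Y_X=u_\lam$ for all $Y$.}
Let $\hat Y$ be the mirror image of $Y$ in the first $\gamma_j$-wall above it. Then $\hat X=t^{-1}\hat Y$ is the mirror image of $X$ in the first $\gamma_j$-wall above $X$. We show that
\begin{equation}\label{eq:move}
b^Y_X=b^Y_{\hat X}=b^{\hat Y}_{\hat X}.
\end{equation}
Take a deep step $A\to\hat A$ across the first $\gamma_j$-wall above $X$. By Step 3, $b^Y_A=b^Y_{\hat A}$. A gallery from $A$ to $X$ has the same word as its mirror image, which leads from $\hat A$ to $\hat X$. This gives the first equality.

The flows $z^Y$ and $z^{\hat Y}$ agree deep in the strip of $\hat Y$, and hence so do $b^Y$ and $b^{\hat Y}$. If $j\ne r$, this is the strip of $\hat X$. If $j=r$, the strip of $\hat X$ is the one just below it. The wall between them is above both $X$ and $\hat X$, so by Step 3 neither flow changes at a deep step across it. In both cases the two flows agree at an alcove $\le\hat X$. This gives the second equality.

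The groups $W_j$ generate $W$, so the moves $Y\leftrightarrow\hat Y$ connect all alcoves. By \eqref{eq:move}, $b^Y_X$ is therefore independent of $Y$. For each $i\in I$ we can choose $X$ to be the end of a step of type $i$, and then $\eps_i(b^Y_X)=0$. Hence $b^Y_X=u_\lam$.

\medskip\noindent
{\it Step 5: $B(\lam)\otimes K=D\otimes B(\lam')$, and $D$ has only one flow.}
The weight of $b^Y$ is $X\mu^\circ$ in the region of \eqref{eq:past}, and it is $X\lam$ at $X$. By \eqref{eq:wt}, $X(\lam-\mu^\circ)$ lies in $\sum_{j\in I_0}\Q_{\ge0}\alpha_j$ for every $X$. Averaging over the finite Weyl group gives $\mu^\circ=\lam$, that is, $\mu=\lam'$.

It follows that the data of $b^Y$ vanish on all galleries ending at $X$. Hence $p^Y_X=p^0_X$, and
\[
d_X\otimes z_X^Y=u_\lam\otimes p^0_X .
\]
The right-hand side depends neither on the component nor on the flow chosen. So both are unique.

\medskip\noindent
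{\it Step 6: $D$ is of type $(r,s')$.}
Zero input drives any $d\in D$, placed at $A_0$, into the flow $(d_A)$. So (K1) follows from \eqref{eq:wt}. If $\wt(d)=s'\varpi_r$, then the data of $d$ vanish, and $d=d_{A_0}$ by \eqref{eq:back}.

Now let $d$ have weight in $s'\varpi_r+\Q\alpha_r$. For (K2) it suffices to prove
\begin{equation}\label{eq:len}
\eps_r(d)+\vp_r(d)\ge s',
\end{equation}
since then $\pi_rd$ has weight $s'\varpi_r$ by (K1), and so equals $d_{A_0}$.

Place $d$ at $A=s_rA_0$, the start of a step of type $r$ across a $\gamma_r$-wall. Run \eqref{eq:back} with output zero along a gallery on which all simple roots tend to $-\infty$. By \eqref{eq:wt} and (K1), the inputs vanish off the $\gamma_r$-walls, and only finitely many of them are nonzero. By Lemma \ref{lem:flow}, the states far enough back belong to the flow of $D$. So some $d_C$ is driven to $d$ along a finite gallery $\Gamma$, with output zero, by an input supported on $\gamma_r$-walls. The flow of $D$ is unique, and hence invariant under the translations in $W$. We may therefore translate $\Gamma$ and the step at $A$ so that they lie deep in $\gamma_r$-strips above $Y$.

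Drive $d_C\otimes z^Y_C=b^Y_C\otimes p^Y_C$ along $\Gamma$ by the same input. At the $\gamma_r$-walls, both $z^Y$ and $b^Y$ have $\eps_i=0$, so these factors do not move. At the other steps the input is zero, and both left factors have $\vp_i=0$. We thus arrive at
\[
d\otimes z_A^Y=b^Y_A\otimes p
\]
with $p$ on the $r$-edge.

Let $\gamma_r=m$ be the wall of the step at $A$, and compare $\eps_r+\vp_r$ on the two sides. On the left it equals $\eps_r(d)+\vp_r(d)+n'_m$. On the right it is at least $s-n_m$. By \eqref{eq:shift} and \eqref{eq:sum}, $n_m+n'_m=c_rk$. This proves \eqref{eq:len} and completes the proof.
\end{proof}

\begin{corollary}\label{cor:KRperf}
Let $K$ be of type $(r,c_rl)$ with $l\ge1$. Then $K\otimes K$ is connected, $K$ has property $(\mathrm P_l)$, and $\vp(p)=\eps(p)'$ whenever $\lan c,\eps(p)\ran=l$. In particular, $B^{r,c_rl}$ is perfect of level $l$ whenever it exists and is connected.
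\end{corollary}

\begin{proof}
By \eqref{eq:tensor} and Proposition \ref{prop:unique}(a), the only flow in $K\otimes K$ is $p^0\otimes p^0$. Every component contains a flow, so $K\otimes K$ is connected.

The highest weight vectors of $B(\lam)\otimes K$ are the $u_\lam\otimes p$ with $\eps(p)\le\lam$. For $k<l$ there are none, since $K'$ in Theorem \ref{thm:KR} is connected and is not a point. For $k=l$ there is exactly one, and it has weight $\lam'$. The remaining assertions follow.
\end{proof}

\begin{corollary}\label{cor:coh}
Suppose that a crystal $K_l$ of type $(r,c_rl)$ exists for each $l\ge1$. Then $\{K_l\}$ has a limit in the sense of {\rm\cite{KKM}}. In particular, in nonexceptional types of rank greater than $2$ with $(\Gg,r)\ne(A_{2n}^{(2)},n)$, the crystals $B^{r,c_rl}$ form a coherent family of perfect crystals.
\end{corollary}

\begin{proof}
Theorem \ref{thm:KR} identifies $K_l\otimes u_{\lam'}$ with $u_\lam\otimes S$ for some $S\subset K_{l+k}$. By Corollary \ref{cor:KRperf}, for dominant $\xi$ of level $l$, the element of $K_l$ with $\eps=\xi$ corresponds to the element of $K_{l+k}$ with $\eps=\lam+\xi$.

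In a regular crystal, $\te_j$ does not decrease $\eps_i$ for $j\ne i$, as one sees from the path model \cite{Lit}. Moreover $\te_i(u_\lam\otimes p)\ne0$ only if $\eps_i(p)>\lam_i$. Hence $\eps(p)\ge\lam$ for all $p\in S$. We therefore obtain an embedding $K_l\to T_\lam\otimes K_{l+k}\otimes T_{-\lam'}$.

Put $K_\xi=T_\xi\otimes K_l\otimes T_{-\xi'}$, and take the element with $\eps=0$ as base point. We get embeddings $K_\xi\to K_{\xi+\lam}$ which preserve base points. They are compatible with composition because $K_l$ is connected. Their direct limit is the required crystal.
\end{proof}

Corollary \ref{cor:KRperf} shows that these families also satisfy the condition on minimal vectors imposed in \cite{KK}, with $\sigma^{-1}\lam=\lam'$. We close by showing that Theorems \ref{thm:reg} and \ref{thm:gen} fail in rank $2$.

\begin{example}\label{ex}
Let $\Gg=A_1^{(1)}$. Let $B$ have ten elements $a_{\pm1},a_{\pm3},b_{\pm1},b_{\pm3},c_{\pm1}$, where the subscript is $\lan h_1,\wt\ran$, and the following strings:
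\begin{align*}
\te_0:&\quad a_3\to a_1\to a_{-1}\to a_{-3},\quad b_3\to b_1\to b_{-1}\to b_{-3},\quad c_1\to c_{-1};\\
\te_1:&\quad a_{-3}\to b_{-1}\to a_1\to a_3,\quad b_{-3}\to c_{-1}\to c_1\to b_3,\quad a_{-1}\to b_1 .
\end{align*}
This is a finite regular crystal. On $u_{\Lambda_0}\otimes B$, the last arrow of each $0$-string disappears. So $u_{\Lambda_0}\otimes\{a_3,a_1,b_1,a_{-1},b_{-1}\}$ is a component of the head of $B(\Lambda_0)\otimes B$. The multiset $\{3,1,1,-1,-1\}$ is not symmetric about any point. Hence this component is not of the form $D\otimes u_\mu$ with $D$ regular.
\end{example}

\end{document}
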